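\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\capac}{\mathrm{cap}}
\newcommand{\diver}{\mathrm{div}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wmp}{(\mathrm{WMP}_\infty)}
\newcommand{\smp}{(\mathrm{SMP}_\infty)}
\newcommand{\slio}{(\mathrm{SL})}

\begin{document}

\title{\textbf{On the exact volume growth and Keller--Osserman conditions for coercive quasilinear inequalities on manifolds}}
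\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inequality $\Delta_\varphi u\ge b(x)f(u)l(|\nabla u|)$ on complete manifolds, assuming only a bound on the volume of geodesic balls. We prove the weak maximum principle at infinity under a quasilinear version of Grigor'yan's integral test, and the strong Liouville property under the same test and an integral condition on $f$. The latter is not the classical Keller--Osserman condition, which turns out to be insufficient even for $\Delta u\ge f(u)$ with $f$ increasing, on surfaces of finite area. For the $p$-Laplacian and the mean curvature operator, our conditions on the volume bound and on $f$ are both necessary and sufficient. We also find the exact tests for rapidly decaying weights and strong gradient terms, and we answer in the negative two questions of Bianchini, Mari, Pucci and Rigoli.
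\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Keller \cite{keller} and Osserman \cite{osserman}, it is known that the existence of entire solutions of $\Delta u\ge f(u)$ on $\R^m$ is decided by an integral condition on $f$. On a manifold the geometry at infinity matters too. A systematic account for the quasilinear inequality
\begin{equation}\label{P}\tag{$P_\ge$}
\Delta_\varphi u:=\diver\left(\frac{\varphi(|\nabla u|)}{|\nabla u|}\nabla u\right)\ge b(x)f(u)l(|\nabla u|)
\end{equation}
was given by Bianchini, Mari, Pucci and Rigoli \cite{BMPR}, building on \cite{prs_gafa,prsmemoirs,MRS}. They treat general $f$ under Ricci curvature bounds, and $f$ with power growth under volume bounds. Our aim is to determine exactly what a volume bound implies.

Throughout, $M$ is a connected, complete, non-compact manifold of dimension $m\ge2$, $r$ is the distance from a fixed origin, and $B_r$ is the geodesic ball centered there. With $\R^+=(0,\infty)$ and $\R^+_0=[0,\infty)$, we always assume
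\[
\varphi,l\in C(\R_0^+),\quad \varphi(0)=0,\quad \varphi,l>0\ \text{ on }\R^+,\qquad 0<b\in C(M),\qquad f\in C(\R).
\]
Solutions are weak solutions in $\lip_\loc(M)$. We write $u^*=\sup_Mu$ and $\Omega_\eta=\{u>\eta\}$. The model cases are the $p$-Laplacian, $\varphi(t)=t^{p-1}$, and the mean curvature operator, $\varphi(t)=t/\sqrt{1+t^2}$. As in \cite{BMPR}, the weight and the gradient term are measured by two parameters $\mu,\chi\in\R$:
\begin{equation}\label{bl}
b(x)\ge C\big(1+r(x)\big)^{-\mu}\quad\text{on }M,\qquad l(t)\ge C\,\frac{\varphi(t)}{t^\chi}\quad\text{on }\R^+.
\end{equation}
The letters $C,c$ denote positive constants. A function $f$ is \emph{$C$-increasing} if $f(s)\le Cf(t)$ for $s\le t$.

\begin{definition}
The operator $(bl)^{-1}\Delta_\varphi$ satisfies $\wmp$ if no non-constant $u$ with $u^*<\infty$ solves $\Delta_\varphi u\ge Kb(x)l(|\nabla u|)$ on $\Omega_\eta$, for any $K>0$ and $\eta<u^*$. It satisfies $\smp$ if the same is true for $u\in C^1(M)$ with $\Omega_\eta\cap\{|\nabla u|<\eps\}$ in place of $\Omega_\eta$, for every $\eps>0$. Property $\slio$ holds if \eqref{P} has no non-negative, non-constant $C^1$ solution on $M$.
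\end{definition}

\subsection{The weak maximum principle at infinity}

Let $V(r)=\vol(B_r)$. For $\chi>0$, Theorem 1.19 of \cite{BMPR} gives $\wmp$ when $\varphi$ is polynomially bounded and
\begin{equation}\label{old}
\liminf_{r\to\infty}\frac{\log V(r)}{r^{\chi+1-\mu}}<\infty\quad(\mu<\chi+1),\qquad
\liminf_{r\to\infty}\frac{\log V(r)}{\log r}<\infty\quad(\mu=\chi+1).
\end{equation}
For the Laplacian with $b=l=1$, $\wmp$ is equivalent to stochastic completeness \cite{prs_proc}, so it follows from Grigor'yan's weaker condition $r/\log V(r)\notin L^1(\infty)$, see \cite{grigoryan}. Recently, volume was replaced by capacity in this test, by Gu, Hao, Huang and Sun \cite{GHHS} on graphs and by Ding, Huang, Liu and Zhou \cite{DHLZ} for Dirichlet forms. These results concern linear operators. For $\chi>0$, their quasilinear counterpart is
\begin{equation}\label{G}\tag{G}
\begin{array}{ll}
\displaystyle\int^\infty\left(\frac{r^{1-\mu}}{\log(e+V(r))}\right)^{1/\chi}\di r=\infty&\quad\text{if }\mu<\chi+1,\\[0.4cm]
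\displaystyle\int^\infty\left(\frac{\log r}{\log(e+V(r))}\right)^{1/\chi}\frac{\di r}{r}=\infty&\quad\text{if }\mu=\chi+1.
\end{array}
\end{equation}

\begin{theorem}\label{teo_WMP}
Assume \eqref{bl} with $\chi>0$ and $\mu\le\chi+1$, the bound on $l$ being needed only on $(0,1]$. If $V(r)=\vol(B_r)$ satisfies \eqref{G}, then $(bl)^{-1}\Delta_\varphi$ satisfies $\wmp$. If $\varphi(t)\le Ct^{p-1}$ on $\R^+$ for some $p>1$, the same holds with $V(r)=\capac_p(\overline B_r)$.
\end{theorem}

Here $\capac_p(E)=\inf\{\int|\nabla\zeta|^p:\zeta\in\lip_c(M),\ \zeta\ge1\text{ on }E\}$. The first assertion needs no growth condition on $\varphi$. Since $V$ is monotone, \eqref{old} implies \eqref{G}. Moreover, \eqref{G} allows $\log V\asymp r^{\chi+1-\mu}(\log r)^\chi$ if $\mu<\chi+1$, and $\log V\asymp(\log r)^{\chi+1}$ if $\mu=\chi+1$.

\begin{remark}
Qin, Sun and Xiao \cite{QSX} show that positive solutions of $-\Delta_pw\ge w^s|\nabla w|^{p-1-\chi}$, $s<\chi$, are constant if $\liminf r^{-\chi-1}\log V(r)=0$, and they leave the critical growth open. For $0<\chi\le p-1$, Theorem \ref{teo_WMP} applied to $u=-w^{1-s_+/\chi}$ gives the conclusion under \eqref{G} with $\mu=0$.
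\end{remark}

When $\chi=0$, we let \eqref{G} stand for the condition already used in \cite{BMPR}. If $\mu<1$, this is $\liminf r^{\mu-1}\log(e+V(r))=0$. If $\mu=1$, it is $\liminf\log V(r)/\log r\le p$, where $p>1$ is such that $\varphi(t)\le Ct^{p-1}$ on $\R^+$.

\subsection{The strong Liouville property}

Let $f>0$ near infinity and let $F$ be a primitive of $f$. For $\Delta_p$ and $l(t)=t^{p-1-\chi}$, the Keller--Osserman condition is
\begin{equation}\label{KO}\tag{KO}
F^{-\frac1{\chi+1}}\in L^1(\infty).
\end{equation}
Under a Ricci bound, \eqref{KO} yields $\slio$ for $C$-increasing $f$, both for $\Delta_p$ and for the mean curvature operator (see Section 8 and Theorem 1.28 of \cite{BMPR}). Under the volume bound \eqref{old}, Theorem 1.30 of \cite{BMPR} requires $f(t)\ge Ct^\omega$ with $\omega>\chi$. One would expect \eqref{G} and \eqref{KO} to imply $\slio$. This is false, and the correct condition is the following. Set
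\[
N_f(a,a')=\left(\int_a^{a'}f^{-1/\chi}\right)^\chi\quad\text{if }\chi>0,\qquad N_f(a,a')=\sup_{(a,a')}\frac1f\quad\text{if }\chi=0,
\]
and consider
\begin{equation}\label{KOs}\tag{KO$^*$}
\int^\infty\left(\frac{N_f(t,\infty)}{(\log t)^\chi}\right)^{\frac1{\chi+1}}\frac{\di t}{t}<\infty.
\end{equation}

\begin{theorem}\label{teo_SL}
Assume \eqref{bl} with $\chi\ge0$ and $\mu\le\chi+1$, and let $V(r)=\vol(B_r)$ satisfy \eqref{G}. Suppose that $f>0$ near infinity and that either
\begin{itemize}
\item[(i)] $\varphi(t)\le Ct^{p-1}$ for $t\ge1$ and some $p>1$, and \eqref{KOs} holds, or
\item[(ii)] $\varphi$ is bounded, $\chi>0$ and $f^{-1/\chi}\in L^1(\infty)$.
\end{itemize}
Then every non-constant solution of \eqref{P} is bounded above and satisfies $f(u^*)\le0$. In particular, $\slio$ holds if $f>0$ on $\R^+$.
\end{theorem}

No monotonicity of $f$ is assumed. A version for arbitrary $\varphi$ and non-radial weights is Theorem \ref{teo_SL_gen} below.

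\begin{remark}
Case (i) contains \cite[Thm.~1.30]{BMPR}. Case (ii) weakens both the curvature hypothesis and the hypothesis on $f$ in \cite[Thm.~1.28]{BMPR}. For instance, $f(t)=t^\chi(\log t)^a$ satisfies \eqref{KO} or \eqref{KOs} exactly when $a>\chi+1$, while (ii) only needs $a>\chi$. By Proposition \ref{prop_compare}, \eqref{KOs} and \eqref{KO} are equivalent when $f(t)/t^\chi$ is $C$-increasing.
\end{remark}

Neither hypothesis can be relaxed, however irregular $V$ and $f$ may be.

\begin{theorem}\label{teo_sharp}
Let $\Delta_\varphi$ be the $p$-Laplacian with $0\le\chi\le p-1$, or the mean curvature operator with $0<\chi\le1$. Let $l(t)=\varphi(t)/t^\chi$ and $b=(1+r)^{-\mu}$ with $\mu\le\chi+1$. Let $f(0)=0$, with $f$ positive and $C$-increasing on $\R^+$. Fix $m\ge2$ and a positive non-decreasing function $V$ with $V(r)/r\to\infty$ (for $\Delta_p$, $V\to\infty$ suffices). The following are equivalent:
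\begin{itemize}
\item[(a)] $\slio$ holds on every complete $m$-manifold with $\vol(B_r)\le V(r)$ for large $r$;
\item[(b)] $V$ satisfies \eqref{G}, and $f$ satisfies \eqref{KOs} in the case of $\Delta_p$, or $f^{-1/\chi}\in L^1(\infty)$ in the case of the mean curvature operator.
\end{itemize}
If \eqref{G} fails, the counterexample is a bounded solution, so $\wmp$ fails as well. If \eqref{KOs} fails, the counterexample for $\Delta_p$ lives on a manifold of finite volume.
\end{theorem}

Together with Example \ref{ex_f}, this gives an increasing $f$ satisfying the classical condition $F^{-1/2}\in L^1(\infty)$, and a complete surface of finite area on which $\Delta u\ge f(u)$ has a positive entire solution.

\subsection{Other ranges of parameters}

The ranges $\mu>\chi+1$ and $\chi<0$ are listed as open on manifolds at the end of \cite[Section 8]{BMPR}. There the test involves the volumes $A_k=\vol(B_{2^{k+1}}\setminus B_{2^k})$ rather than their logarithms.

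\begin{theorem}\label{teo_other}
Assume \eqref{bl}, $\varphi(t)\le Ct^{p-1}$ on $\R^+$, and $f(t)\ge Ct^\omega$ for large $t$, where $p>1$, $\omega\ge0$ and $\omega>\chi$. Suppose that either
\[
\text{{\rm(a)}}\ \ \mu>\chi+1,\ \text{ and set }\sigma=\omega;\qquad\text{or}\qquad\text{{\rm(b)}}\ \ \mu\le\chi+1,\ \chi<0,\ \text{ and set }\sigma=0.
\]
If
\begin{equation}\label{series}
\sum_k y_k=\infty,\qquad y_k=2^{k(\chi+1-\mu)}\left(\frac{2^{kp}}{A_k}\right)^{\frac{\sigma-\chi}{p-1}},
\end{equation}
then every non-constant solution of \eqref{P} is bounded above and $f(u^*)\le0$.

Conversely, let $-1\le\chi\le p-1$ and let $\{A_k\}$ be any positive sequence for which the series converges. Then there is a complete manifold with $\vol(B_{2^{k+1}}\setminus B_{2^k})\le CA_k$ on which $\Delta_pu\ge(1+r)^{-\mu}u^\omega|\nabla u|^{p-1-\chi}$ has a positive, non-constant $C^1$ solution.
\end{theorem}

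\begin{remark}
On $\R^m$, case (a) reads $\frac{\mu-\chi-1}{\omega-\chi}\le\frac{p-m}{p-1}$. This is the condition of Farina and Serrin \cite[Thm.~3]{FS}, with equality now allowed. Case (b) gives the bound of D'Ambrosio and Mitidieri \cite[Thm.~11.4]{DM}. For $\mu=0$, the positive statement in (b) is essentially known: see the pure gradient criteria in \cite{QSX} and the theorem of Goffi discussed there.
\end{remark}

\subsection{Maximum principles and the Liouville property}

Problem 2 of \cite{BMPR} asks whether the volume conditions for $\wmp$ also give $\smp$. Problem 3 asks whether $\wmp$ and the Keller--Osserman condition imply $\slio$ on complete manifolds. Borb\'ely \cite{borbely} had shown that $\wmp$ does not imply $\smp$ on complete manifolds. Both answers are negative, already for the Laplacian.

\begin{theorem}\label{teo_problems}
Let $m\ge2$.
\begin{itemize}
\item[(i)] For $\varphi,b,l$ as in Theorem \ref{teo_sharp}, there is a complete $m$-manifold of finite volume on which $(bl)^{-1}\Delta_\varphi$ does not satisfy $\smp$.
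\item[(ii)] Let $0\le\chi\le p-1$, $l(t)=t^{p-1-\chi}$, and let $f$ be any continuous function that is positive on $\R^+$. There is a complete $m$-manifold on which every compact set has zero $p$-capacity, $l^{-1}\Delta_p$ satisfies $\wmp$, and $\Delta_pu\ge f(u)l(|\nabla u|)$ has a positive, non-constant $C^1$ solution.
\end{itemize}
\end{theorem}

By (ii), capacity cannot replace volume in Theorem \ref{teo_SL}. We stress that necessity always refers to the class of all manifolds with a given volume bound, and that we prove it only for the two model operators.

\section{An estimate on upper level sets}\label{sec_basic}

Set $X=\varphi(|\nabla u|)\nabla u/|\nabla u|$, with $X=0$ where $\nabla u=0$, and $\Phi(t)=\max_{[0,t]}\varphi$. In this section $u$ is non-constant and solves
\begin{equation}\label{divX}
\diver X\ge\RR\quad\text{on }\Omega_\eta\ne\emptyset,\qquad0\le\RR\in L^\infty_\loc(\Omega_\eta),\qquad\RR>0\ \text{ where }\nabla u\ne0.
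\end{equation}
We fix $a_0\in(\eta,u^*)$. The gradient of $u$ does not vanish a.e.\ on $\Omega_{a_0}$, since otherwise $(u-a_0)_+$ would be a positive constant. Hence
\begin{equation}\label{positive}
\int_{\Omega_{a_0}}\RR>0.
\end{equation}

\begin{lemma}\label{lem_kato}
If $a>\eta$ and $0\le\psi\in\lip_c(M)$, then $\int_{\Omega_a}Q(\psi)\le0$, where $Q(\psi)=\RR\psi+\langle X,\nabla\psi\rangle$.
\end{lemma}

\begin{proof}
Test \eqref{divX} with $\lambda(u)\psi$, where $\lambda(s)=\min\{1,(s-a)_+/\delta\}$. Discard the non-negative term $\lambda'(u)\psi|X||\nabla u|$ and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem_cap}
If $\varphi(t)\le Ct^{p-1}$ on $\R^+$ and $u^*<\infty$, then for every compact set $E$
\[
\int_{E\cap\Omega_{a_0}}\big(\RR+|X||\nabla u|\big)\le C\,\capac_p(E),
\]
with $C$ independent of $E$.
\end{lemma}

\begin{proof}
Fix $a\in(\eta,a_0)$ and test with $\zeta^p(u-a)_+$, where $\zeta\in\lip_c(M)$, $0\le\zeta\le1$ and $\zeta=1$ on $E$. Since $|X|\le C(|X||\nabla u|)^{(p-1)/p}$, Young's inequality gives
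\[
\int_{\Omega_a}\zeta^p\Big((u-a)\RR+\tfrac12|X||\nabla u|\Big)\le C\int|\nabla\zeta|^p.\qedhere
\]
\end{proof}

Now let $\chi\ge0$. We encode the weight in a function $\varrho\in\lip_\loc(M)$ such that, for some $C_0\ge1$,
\begin{equation}\label{varrho}
\varrho\ge1,\qquad D_t=\{\varrho\le t\}\ \text{is compact},\qquad|\nabla\varrho|^{\chi+1}\le Cb,\qquad|\nabla\varrho|\le C_0\varrho.
\end{equation}
Under \eqref{bl} with $\mu\le\chi+1$, we can take $\varrho=\rho(r)$, where
\begin{equation}\label{rho}
\rho(r)=1+\int_0^r(1+s)^{-\frac{\mu}{\chi+1}}\di s.
\end{equation}
Set $I(t)=\int_{D_t\cap\Omega_{a_0}}\RR$. By \eqref{positive}, $I$ has a positive limit, finite or not, as $t\to\infty$.

The next estimate is the core of the paper. It adapts the iteration in Grigor'yan's theorem \cite[Section 9]{grigoryan}, with the values of $u$ playing the role of time. Exponential test functions of $u$ and $r$ were used, on a single scale, in \cite{prsmemoirs,BMPR}.

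\begin{proposition}\label{prop_key}
Let $\eps\in(0,\infty]$, let $g$ be continuous and positive on $[a_0,\infty)$, and suppose that
\begin{equation}\label{coercive}
\RR\ge g(u)|\nabla\varrho|^{\chi+1}\frac{|X|}{|\nabla u|^\chi}\qquad\text{a.e. on }\Omega_{a_0}\cap\{0<|\nabla u|\le\eps\}.
\end{equation}
Let $a_0<a_1<\dots<a_{n+1}$ and $1\le t_0<\dots<t_{n+1}$ be such that $u\le a_{n+1}$ on $D_{t_{n+1}}$. Set $d_j=t_{j+1}-t_j$, and let $Y_j>0$. Assume that, for $0\le j\le n$,
\begin{equation}\label{step}
Y_j\,N_g(a_j,a_{j+1})\le\left(\frac{d_j}{4}\right)^{\chi+1},\qquad\kappa_j:=\frac{4C_0t_{j+1}(a_{j+1}-a_j)}{d_j}\le\eps.
\end{equation}
Then, with $E_j=D_{t_{j+1}}\cap\Omega_{a_0}\cap\{0<|\nabla u|\le\kappa_j\}$,
\begin{equation}\label{key}
I(t_0)\le\sum_{j=0}^n\frac{2e^{-Y_j/2}}{d_j}\int_{E_j}|X||\nabla\varrho|\le\sum_{j=0}^n\frac{2C_0t_{j+1}}{d_j}\,e^{-Y_j/2}\,\Phi(\kappa_j)\,\vol(D_{t_{j+1}}).
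\end{equation}
\end{proposition}

\begin{proof}
Fix $j$, and write $a,a',d,Y$ for $a_j,a_{j+1},d_j,Y_j$ and $N=N_g(a,a')$. Let $s:\R\to[0,1]$ be the Lipschitz function with $s=0$ on $(-\infty,a]$, $s=1$ on $[a',\infty)$ and, on $(a,a')$,
\[
s'=\frac12\left(\frac1{a'-a}+\frac1{(Ng)^{1/\chi}}\right)\quad\text{if }\chi>0,\qquad s'=\frac1{a'-a}\quad\text{if }\chi=0.
\]
Let $H(z)=(e^{Y(z+1)}-1)/(e^Y-1)$ on $[-1,0]$, with $H=0$ for $z\le-1$ and $H=1$ for $z\ge0$. On $(-1,0)$ we have
\[
H'=YH+\frac{Y}{e^Y-1}\le YH+e^{-Y/2}.
\]
Define
\[
\psi_j=H(z),\qquad z=s(u)-\frac{2(\varrho-t_j)}{d}.
\]
Then $\psi_j=1$ on $D_{t_j}$ and $\psi_j=0$ on $\{\varrho\ge t_{j+1}\}$. In particular $\psi_j\ge\psi_{j-1}$, where $\psi_{-1}=0$. Apply Lemma \ref{lem_kato} to $\psi_j-\psi_{j-1}$ at the level $a_j$ and sum over $j$. As $u\le a_{n+1}$ on the support of $\psi_n$, summation by parts gives
\begin{equation}\label{abel}
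\sum_{j=0}^n\int_{\{a_j<u\le a_{j+1}\}}Q(\psi_j)\le0.
\end{equation}

We estimate $Q(\psi_j)$ a.e.\ on $\{a<u\le a'\}$. On $D_{t_0}$ it equals $\RR$. It is non-negative where $\nabla u=0$, hence a.e.\ on $\{u=a'\}$, and also where $z\notin(-1,0)$. At the remaining points,
\[
Q(\psi_j)\ge\RR H(z)+H'(z)|X|\left(s'(u)|\nabla u|-\frac2d|\nabla\varrho|\right).
\]
This is non-negative unless $s'(u)|\nabla u|<2|\nabla\varrho|/d$. In that case the definition of $s$ yields
\[
|\nabla u|\le\frac{4(a'-a)}{d}|\nabla\varrho|\le\kappa_j,\qquad|\nabla u|^\chi\le Ng(u)\left(\frac{4|\nabla\varrho|}{d}\right)^\chi,
\]
where for $\chi=0$ the second inequality is just $Ng\ge1$. So the point lies in $E_j$, and by \eqref{coercive} and \eqref{step}
\[
\RR\ge\frac{(d/4)^\chi}{N}|X||\nabla\varrho|\ge\frac{4Y}{d}|X||\nabla\varrho|.
\]
Therefore
\[
Q(\psi_j)\ge\RR H-\frac2d\big(YH+e^{-Y/2}\big)|X||\nabla\varrho|\ge-\frac{2e^{-Y/2}}{d}|X||\nabla\varrho|.
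\]
Inserting these bounds in \eqref{abel} proves the first inequality in \eqref{key}. The second follows from \eqref{varrho}.
\end{proof}

\section{Volume growth, capacity and $\wmp$}

For a non-decreasing function $W\ge0$, consider the condition
\begin{equation}\label{GW}
\int^\infty\left(\frac{t}{\log(e+W(t))}\right)^{1/\chi}\di t=\infty\quad(\chi>0),\qquad\liminf_{t\to\infty}\frac{\log(e+W(t))}{t}=0\quad(\chi=0).
\end{equation}
For $\chi>0$, the substitution $t=\rho(r)$ turns \eqref{GW} for $W=V\circ\rho^{-1}$ into \eqref{G}. Set $h(t)=t+\log(e+W(t))$. If $\chi>0$ and \eqref{GW} holds, then for every $t_0\ge1$
\begin{equation}\label{div}
\sum_{j\ge0}\left(\frac{t_j^{\chi+1}}{h(4t_j)}\right)^{1/\chi}=\infty,\qquad t_j=2^jt_0.
\end{equation}
Indeed, if $\log(e+W(4t_j))\le t_j$ for infinitely many $j$, the terms do not tend to zero. Otherwise, for large $j$ the $j$-th term is at least a constant times the integral in \eqref{GW} over $[4t_j,8t_j]$.

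Theorem \ref{teo_WMP} is a special case of the following result.

\begin{theorem}\label{teo_WMP_gen}
Let $\chi\ge0$, let $\varrho$ satisfy \eqref{varrho}, and assume $l(t)\ge C\varphi(t)/t^\chi$ on $(0,1]$. Let $W(t)=\vol(D_t)$ or, if $\varphi(t)\le Ct^{p-1}$ on $\R^+$, let $W(t)=\capac_p(D_t)$. If \eqref{GW} holds, then $(bl)^{-1}\Delta_\varphi$ satisfies $\wmp$.
\end{theorem}

\begin{proof}
Suppose that $u$ is non-constant, bounded above, and solves \eqref{divX} with $\RR=Kb\,l(|\nabla u|)$, $K>0$. Then \eqref{coercive} holds with $\eps=1$ and a constant $g>0$, and $N_g(a,a')=(a'-a)^\chi/g$. Choose $a_0$ with $8C_0(u^*-a_0)\le1$. We use Proposition \ref{prop_key} with $t_j=2^jt_0$ and $a_{n+1}=u^*$, so that $d_j=t_j$ and $\kappa_j\le1$. We claim that
\begin{equation}\label{IW}
I(t_0)\le C\sum_{j=0}^ne^{-Y_j/2}W(t_{j+1})\qquad\text{whenever}\quad Y_j(a_{j+1}-a_j)^\chi\le g\,(t_j/4)^{\chi+1},
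\end{equation}
with $C$ independent of $t_0$. For the volume this is \eqref{key}. For the capacity, distinguish the cases $|\nabla\varrho|\le|\nabla u|$ and $|\nabla\varrho|>|\nabla u|$. By \eqref{coercive}, this gives $|X||\nabla\varrho|\le|X||\nabla u|+\RR/g$ on $E_j$, and Lemma \ref{lem_cap} applies.

If $\chi=0$, take $n=0$ and $Y_0=gt_0/4$. Then $I(t_0)\le Ce^{-gt_0/8}W(2t_0)$, which tends to zero along a divergent sequence.

If $\chi>0$, take $Y_j=2h(t_{j+1})$ and
\[
a_{j+1}=\min\left\{u^*,\ a_j+\left(\frac{g\,(t_j/4)^{\chi+1}}{Y_j}\right)^{1/\chi}\right\}.
\]
By \eqref{div}, the value $u^*$ is reached after finitely many steps. Then \eqref{IW} gives $I(t_0)\le C\sum_je^{-t_{j+1}}$, which tends to zero as $t_0\to\infty$. In both cases we contradict \eqref{positive}.
\end{proof}

\section{Keller--Osserman conditions and a priori estimates}

\subsection{Boundedness of solutions}

For general $\varphi$, and $f>0$ near infinity, we use the following condition.
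\begin{itemize}
\item[(KO$_\varphi$)] There exist a strictly increasing sequence $0<\alpha_n\to\infty$ and a summable sequence $\tau_n>0$ such that, for all large $n$,
\[
2^nN_f(\alpha_n,\alpha_{n+1})\le\tau_n^{\chi+1},\qquad\Phi\left(\frac{\alpha_{n+1}}{\tau_n}\right)\le\exp(2^n).
\]
\end{itemize}
Both inequalities persist if $\tau_n$ is enlarged. Hence we may assume $\tau_n\ge2^{-n}$, and the condition is unaffected if $f$ is multiplied by a positive constant. It implies that $N_f(a,\infty)$ is finite for large $a$ and tends to $0$ as $a\to\infty$.

\begin{theorem}\label{teo_SL_gen}
Let $\chi\ge0$, let $\varrho$ satisfy \eqref{varrho}, and assume $l(t)\ge C\varphi(t)/t^\chi$ on $\R^+$ and {\rm(KO$_\varphi$)}. Set $W(t)=\vol(D_t)$. Suppose that \eqref{GW} holds if $\chi>0$, and that $\liminf t^{-1}\log(e+W(t))<\infty$ if $\chi=0$. Then every solution of \eqref{P} is bounded above.
\end{theorem}

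\begin{proof}
Suppose that $u^*=\infty$. For large $a_0>\eta>0$, \eqref{divX} and \eqref{coercive} hold with $\RR=bf(u)l(|\nabla u|)$, $\eps=\infty$ and $g=cf$. Let $\alpha_n$ and $\tau_n\ge2^{-n}$ be given by (KO$_\varphi$) for $g$. Take $a_0$ so large that $N_g(a_0,\infty)<\infty$.

If $\chi=0$, there are $C_1$ and arbitrarily large $t_0$ with $h(4t_0)\le C_1t_0$. In this case we use only such $t_0$, and we require $32C_1N_g(a_0,\infty)\le1$.

With $a_0$ fixed and $t_0$ large, we construct the data of Proposition \ref{prop_key} in two steps.

\medskip\noindent\textbf{Step 1: reaching a level that dominates the volume.}
Let $t_j=2^jt_0$, let $\nu_j$ be the least integer with $2^{\nu_j}\ge h(4t_j)$, and set $Y_j=4\cdot2^{\nu_j}\le8h(4t_j)$. The sequence $\nu_j$ is non-decreasing, and $\nu_0\to\infty$ as $t_0\to\infty$. In particular we may assume $a_0<\alpha_{\nu_0}$.

Suppose that $a_j<\alpha_{\nu_j}$ has been chosen. If
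\[
Y_jN_g(a_j,\alpha_{\nu_j})\le(t_j/4)^{\chi+1},
\]
set $a_{j+1}=\alpha_{\nu_j}$, $J=j$, and stop. For $\chi=0$ this happens at $j=0$, by our choice of $a_0$ and $t_0$. Otherwise $\chi>0$, and we choose $a_{j+1}\in(a_j,\alpha_{\nu_j})$ with $Y_jN_g(a_j,a_{j+1})=(t_j/4)^{\chi+1}$. The procedure must stop, for otherwise \eqref{div} would give
\[
\int_{a_0}^\infty g^{-1/\chi}\ge\sum_j\left(\frac{(t_j/4)^{\chi+1}}{Y_j}\right)^{1/\chi}=\infty.
\]
For $j\le J$ and $t_0$ large we have $\kappa_j\le8C_0\alpha_{\nu_j}\le\alpha_{\nu_j+1}/\tau_{\nu_j}$, because $\tau_n\to0$. Hence $\Phi(\kappa_j)\le\exp(2^{\nu_j})$. Moreover $\vol(D_{t_{j+1}})\le\exp(2^{\nu_j}-4t_j)$. So the $j$-th term in the last sum of \eqref{key} is at most $4C_0e^{-4t_j}$.

\medskip\noindent\textbf{Step 2: reaching every level within a bounded set.}
Put $T=t_{J+1}$ and $\nu=\nu_J$, so that $a_{J+1}=\alpha_\nu$ and $2^\nu\ge h(2T)$. For $n=\nu,\nu+1,\dots$, append a step from the level $\alpha_n$ to the level $\alpha_{n+1}$, with
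\[
d=8C_0T\tau_n,\qquad Y=6\cdot2^n.
\]
For $t_0$ large, $8C_0\sum_{n\ge\nu}\tau_n\le1$, so all the new radii are at most $2T$. For each such step,
\[
YN_g(\alpha_n,\alpha_{n+1})\le6\tau_n^{\chi+1}\le(d/4)^{\chi+1},\qquad\kappa\le\alpha_{n+1}/\tau_n.
\]
Thus \eqref{step} holds, and the corresponding term of \eqref{key} is at most
\[
\tau_n^{-1}\exp\big(-3\cdot2^n+2^n+h(2T)-2T\big)\le2^n\exp(-2^n)\,e^{-2T}.
\]
We stop as soon as $\alpha_{n+1}\ge\max_{D_{2T}}u$.

\medskip
Proposition \ref{prop_key} now gives $I(t_0)\le Ce^{-4t_0}$ for arbitrarily large $t_0$, with $C$ independent of $t_0$. This contradicts \eqref{positive}.
\end{proof}

The substitution $t=e^s$ turns \eqref{KOs} into $\int^\infty(sN_f(e^s,\infty))^{1/(\chi+1)}\di s/s<\infty$. By monotonicity, for any fixed $c>0$ this is equivalent to
\begin{equation}\label{KOsum}
\sum_{n\gg1}\Big(2^nN_f\big(\exp(c2^n),\infty\big)\Big)^{\frac1{\chi+1}}<\infty.
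\end{equation}

\begin{proof}[Proof of Theorem \ref{teo_SL}]
We first check (KO$_\varphi$). In case (i), take
\[
\alpha_n=\exp\left(\frac{2^n}{2p}\right),\qquad\tau_n=2^{-n}+\big(2^nN_f(\alpha_n,\infty)\big)^{\frac1{\chi+1}}.
\]
The sequence $\tau_n$ is summable by \eqref{KOsum}, and $\Phi(\alpha_{n+1}/\tau_n)\le C2^{n(p-1)}\exp((1-\frac1p)2^n)\le\exp(2^n)$ for large $n$. In case (ii), take $\tau_n=2^{-n}$ and let $\alpha_n$ grow fast enough.

Theorem \ref{teo_SL_gen} with $\varrho=\rho(r)$ now gives $u^*<\infty$. If $f(u^*)>0$, then $\wmp$ is violated, contradicting Theorem \ref{teo_WMP_gen}. When $\chi=0$ and $\mu=1$, we use the capacity form of that theorem: here $\rho(r)=1+\log(1+r)$, and \eqref{GW} follows from $\capac_p(\overline B_{r/2})\le Cr^{-p}\vol(B_r)$.
\end{proof}

\begin{example}
Theorem \ref{teo_SL_gen} also covers the operator of exponentially harmonic functions, $\varphi(t)=te^{t^2}$. If $f(t)\ge Ct^\omega$ for large $t$, with $\omega>\chi+2$, then (KO$_\varphi$) holds with $\alpha_n=2^{n(1/2-2\delta)}$ and $\tau_n=2^{-\delta n}$, for small $\delta>0$.
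\end{example}

\subsection{Comparison with the classical condition}

\begin{proposition}\label{prop_compare}
Let $f$ be positive and $C$-increasing near infinity, and set $e_k=2^{k\chi}/f(2^k)$. Then \eqref{KO} is equivalent to $\sum_ke_k^{1/(\chi+1)}<\infty$. If $\chi=0$, so is \eqref{KOs}. If $\chi>0$, \eqref{KOs} is equivalent to
\begin{equation}\label{blocks}
\sum_n\big(2^nS_n^\chi\big)^{\frac1{\chi+1}}<\infty,\qquad S_n=\sum_{2^n\le k<2^{n+1}}e_k^{1/\chi}.
\end{equation}
Consequently \eqref{KOs} implies \eqref{KO}, and the converse holds if $f(t)/t^\chi$ is $C$-increasing.
\end{proposition}

\begin{proof}
The first claim follows from $c\,tf(t/2)\le F(t)\le Ctf(t)$. The second follows from $N_f(t,\infty)\asymp1/f(t)$, valid when $\chi=0$. For $\chi>0$, let $G_n$ be the integral of $f^{-1/\chi}$ over $(2^{2^n},\infty)$. Then
\[
cS_{n+1}\le G_n\le C\sum_{i\ge n}S_i.
\]
Since $x\mapsto x^{\chi/(\chi+1)}$ is subadditive, exchanging the order of summation shows that \eqref{KOsum} is equivalent to \eqref{blocks}.

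By H\"older's inequality, the $n$-th term of \eqref{blocks} is at least $\sum_{2^n\le k<2^{n+1}}e_k^{1/(\chi+1)}$. If $f(t)/t^\chi$ is $C$-increasing, that term is at most $C2^ne_{2^n}^{1/(\chi+1)}$, and the converse follows by Cauchy condensation.
\end{proof}

\begin{example}\label{ex_f}
Let $\chi>0$. Choose a smooth non-decreasing $f$, with $f(0)=0$ and $f>0$ on $\R^+$, such that
\[
f(t)=n^{2\chi+2}\,2^{\chi2^n}\qquad\text{for }2^{2^{n-1}+1}\le t\le2^{2^n},\quad n\ge2.
\]
Then $e_k=n^{-2\chi-2}2^{-\chi(2^n-k)}$ for $2^{n-1}<k\le2^n$, so \eqref{KO} holds. On the other hand, the $n$-th term of \eqref{blocks} is at least $2^{n/(\chi+1)}n^{-2}$, so \eqref{KOs} fails.
\end{example}

\section{Rapidly decaying weights and strong gradient terms}

We prove the first part of Theorem \ref{teo_other}. The final telescoping step is the summation of annular masses used in \cite[Section 3]{QSX}.

\begin{proposition}\label{prop_other}
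Let $\varphi(t)\le Ct^{p-1}$ on $\R^+$, let $\chi,\mu\in\R$, and let $\sigma\ge0$ with $\sigma>\chi$. Suppose that a non-constant $u$ solves \eqref{divX} with $\eta\ge0$ and
\[
\RR\ge c(1+r)^{-\mu}u^\sigma|X||\nabla u|^{-\chi}\qquad\text{where }\nabla u\ne0.
\]
Then the series in \eqref{series} converges.
\end{proposition}

\begin{proof}
Now set $I(s)=\int_{B_s\cap\Omega_{a_0}}\RR$ and $q=(\sigma-\chi)/(p-1)>0$. Let $k$ be so large that $I(2^k)>0$. Fix $2^k\le s<s'\le2^{k+1}$ and put $d=s'-s$. Choose $\delta\in(0,1]$ with $\chi(1+\delta)\le\sigma$. For $\Lambda>0$ define
\[
\theta(y)=1-\left(1+\frac{y_+}{\Lambda}\right)^{-\delta},\qquad\psi=\min\left\{1,\left(1+\theta(u)-\frac{2(r-s)}{d}\right)_+\right\}.
\]
Then $\psi=1$ on $B_s$ and $\psi=0$ outside $B_{s'}$. Lemma \ref{lem_kato} gives $I(s)\le\frac2d\int_E|X|$, where
\[
E=\Omega_{a_0}\cap(B_{s'}\setminus B_s)\cap\left\{0<|\nabla u|<\frac{2\Lambda}{\delta d}\left(1+\frac u\Lambda\right)^{1+\delta}\right\}.
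\]
Let $w=\delta d|\nabla u|/(8\Lambda)$. Where $w\le1$, we have $|X|\le C(\Lambda/d)^{p-1}$. On the rest of $E$ we have $u>\Lambda$ and $1<w\le(u/\Lambda)^{1+\delta}$. Hence $w^\chi\le(u/\Lambda)^\sigma$ there, for either sign of $\chi$, and so $|X|\le C2^{k\mu}d^{-\chi}\Lambda^{\chi-\sigma}\RR$. Thus
\[
I(s)\le C\Lambda^{p-1}d^{-p}A_k+C2^{k\mu}d^{-\chi-1}\Lambda^{\chi-\sigma}\big(I(s')-I(s)\big).
\]
Choose $\Lambda$ so that the first term on the right equals $I(s)/2$. With $L=\chi+1+pq=1+\sigma+q$, we obtain
\begin{equation}\label{rec}
I(s')-I(s)\ge c_1y_k\left(\frac{s'-s}{2^k}\right)^LI(s)^{1+q},
\end{equation}
where $c_1>0$ is independent of $k,s,s'$.

Let $I_k=I(2^k)$ and $x_k=c_1y_kI_k^q$. We claim that $x_k<2^{L+L/q}$. Otherwise, set $s_i=2^{k+1}-2^{k-i}$. By \eqref{rec} and induction, $I(s_i)\ge2^{iL/q}I_k$ for all $i$, contradicting $I_{k+1}<\infty$.

Finally, \eqref{rec} gives $I_{k+1}\ge(1+x_k)I_k$. Since $x_k$ is bounded,
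\[
I_k^{-q}-I_{k+1}^{-q}\ge I_k^{-q}\big(1-(1+x_k)^{-q}\big)\ge c\,x_kI_k^{-q}=cc_1y_k.
\]
Summing over $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_other}, first part]
In case (b), if $u^*=\infty$ or $f(u^*)>0$, then $f(u)\ge c$ on some upper level set. After adding a constant to $u$, this contradicts Proposition \ref{prop_other} with $\sigma=0$.

In case (a), the proposition with $\sigma=\omega$ gives $u^*<\infty$. Since $\mu>\chi+1$, \eqref{series} forces $\liminf2^{-kp}A_k=0$. So every compact set has zero $p$-capacity. If $f(u^*)>0$, Lemma \ref{lem_cap} contradicts \eqref{positive}.
\end{proof}

\section{Sharpness and counterexamples}

In this section $\Delta_\varphi$ is the $p$-Laplacian or the mean curvature operator; in the latter case we set $p=2$. Moreover $b=(1+r)^{-\mu}$, $l(t)=\varphi(t)/t^\chi$ with $\chi\le p-1$, and $f>0$ on $\R^+$. A \emph{model} is $\R^m$ with a smooth, complete, rotationally symmetric metric. It is determined by $v(r)=\vol(\partial B_r)$. We prescribe the solution first and the model afterwards.

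\begin{lemma}\label{lem_model}
Let $r_0>0$, and let $U\in C^\infty([r_0,\infty))$ satisfy $U>0$ and $U'>0$. Set
\[
Y(r)=\int_{r_0}^rb\,f(U)\,(U')^{-\chi}.
\]
There is a model with $v\asymp e^Y/\varphi(U')$ on $[r_0,\infty)$ on which \eqref{P} has a positive radial $C^1$ solution, equal to $U$ for $r\ge r_0$.
\end{lemma}

\begin{proof}
Pick $\gamma>0$ with $\gamma\chi<1$. Extend $U'$ to a smooth positive function on $\R^+$, equal to $r^\gamma$ near $0$, with $\int_0^{r_0}U'<U(r_0)$. This extends $U$ to a positive function. The function $q=bf(U)(U')^{-\chi}$ is continuous on $\R^+$ and is $o(1/r)$ as $r\to0$.

Let $v_0$ be the Euclidean area function. Near $0$ we have $(\log(v_0\varphi(U')))'\ge(m-1)/r>q$. So there is $Z\in C^\infty(\R^+)$, equal to $\log(v_0\varphi(U'))$ near $0$, with $Z'\ge q$ on $\R^+$ and $\int_{r_0}^\infty(Z'-q)\le1$. Put $v=e^Z/\varphi(U')$. The resulting model is Euclidean near the origin, and for $r>0$
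\[
\Delta_\varphi U=v^{-1}\big(v\varphi(U')\big)'=Z'\varphi(U')\ge bf(U)l(U').
\]
The solution is $C^1$ and $X$ is continuous at the origin, so the inequality holds weakly on $\R^m$.
\end{proof}

\subsection{Necessity of the volume and Keller--Osserman conditions}

\begin{proof}[Proof of Theorem \ref{teo_sharp}]
Implication (b)$\Rightarrow$(a) is Theorem \ref{teo_SL}. For the converse we use the variable $t=\rho(r)$ of \eqref{rho}. If $\di U/\di t=\xi$, then
\[
U'=\rho'\xi,\qquad\frac{\di Y}{\di t}=f(U)\xi^{-\chi},\qquad\rho'\ge\frac1{1+r}\ge e^{-t}.
\]

\medskip\noindent\textbf{Case 1: \eqref{G} fails and $\chi>0$.}
Let $\ell(t)=\log(e+V(\rho^{-1}(t)))$ and $\ell_k=\ell(2^k)$. Then $\sum_k(2^{k(\chi+1)}/\ell_k)^{1/\chi}<\infty$, and in particular $\ell(t)/t\to\infty$. Set $H_k=\inf_{j\ge k}2^{-(j-k)/2}\ell_j>0$. Then $\sum_{k\le j}H_k\le4\ell_j$, and
\[
\sum_k\left(\frac{2^{k(\chi+1)}}{H_k}\right)^{1/\chi}\le\sum_j\left(\frac{2^{j(\chi+1)}}{\ell_j}\right)^{1/\chi}\sum_{k\le j}2^{-(j-k)\frac{\chi+1/2}{\chi}}<\infty.
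\]
Hence there is a smooth integrable $\xi$ on $[1,\infty)$ with $\xi\ge(2^k/H_k)^{1/\chi}$ on $[2^k,2^{k+1}]$. It satisfies
\[
\int_1^t\xi^{-\chi}\le4\ell(t),\qquad\xi\ge\ell^{-1/\chi}.
\]
Choose $\eps>0$ with $f\le1/8$ on $[0,\eps]$, and $T>1$ with $\int_T^\infty\xi<\eps/2$. Let $U=\eps/2+\int_T^t\xi$. Then $U\le\eps$, $Y\le\ell/2$ and $U'\ge e^{-t}\ell^{-1/\chi}=e^{-o(\ell)}$. The model of Lemma \ref{lem_model} has $v\le e^{(1/2+o(1))\ell}$. Since $r\le e^t=e^{o(\ell)}$, we get $\vol(B_r)\le e^{3\ell/4}\le V(r)$ for large $r$.

\medskip\noindent\textbf{Case 2: \eqref{G} fails and $\chi=0$.}
For some $\delta>0$ and all large $r$, we have $V\ge e^{\delta\rho}$ if $\mu<1$, and $V\ge r^{p+\delta}$ if $\mu=1$. Take $U'=r^{-1-\delta/(4p-4)}$, with $r_0$ so large and $U(r_0)$ so small that $f(U)\le\delta/4$. Then $U$ is bounded, $Y\le\delta\rho/4$, and $\vol(B_r)\le Cr^{p+\delta/4}e^{\delta\rho/4}\le V(r)$ for large $r$.

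\medskip\noindent\textbf{Case 3: $\Delta_\varphi=\Delta_p$ and \eqref{KOs} fails.}
Fix $\eps>0$ and use the notation of Proposition \ref{prop_compare}. We first find $s_k\in(0,1]$, $k\ge1$, with
\begin{equation}\label{sk}
\sum_ks_k=\infty,\qquad\sum_{j\le k}s_j\le1+\log_2k,\qquad\sum_{j\le k}\frac{s_j^{\chi+1}}{e_j}\le2\eps k.
\end{equation}
If $\chi>0$, set $T_n=\min\{1,(\eps2^nS_n^\chi)^{1/(\chi+1)}\}$, and $s_k=T_ne_k^{1/\chi}/S_n$ for $2^n\le k<2^{n+1}$. Over this block, $\sum s_k=T_n$ and $\sum s_k^{\chi+1}/e_k=T_n^{\chi+1}/S_n^\chi\le\eps2^n$. Also $\sum_nT_n=\infty$, because \eqref{blocks} fails. If $\chi=0$, set $s_k=\min\{\eps e_k,1/k\}$; the series diverges by Cauchy condensation. This proves \eqref{sk}.

Choose a smooth function $\xi$ on $[1,\infty)$ such that
\[
\xi\ge\frac{2^k}{s_k}\quad\text{on }[2^{k-1},2^k],\qquad\int_{2^{k-1}}^{2^k}\frac{\di y}{\xi(y)}\ge\frac{s_k}{4}.
\]
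Solve $\di U/\di t=\xi(U)$ with $U=1$ at $t=2$. By \eqref{sk}, $U$ exists for all $t\ge2$. While $U\in[2^{k-1},2^k]$, we have $\xi(U)\ge2^k$, $t\le3+\log_2k$ and
\[
Y=\int_1^Uf\xi^{-\chi-1}\le C\sum_{j\le k}\frac{s_j^{\chi+1}}{e_j}\le C_2\eps k,
\]
where $C_2$ is independent of $\eps$. The model of Lemma \ref{lem_model} therefore satisfies
\[
\int_{r_0}^\infty v\,\di r\le C\int_1^\infty e^Y(\rho'\xi)^{-p}\,\di U\le C\sum_ke^{C_2\eps k}\,k^{2p}\,2^{-k(p-1)},
\]
which is finite for small $\eps$.

\medskip\noindent\textbf{Case 4: the mean curvature operator, with $f^{-1/\chi}\notin L^1(\infty)$.}
Let $\Gamma(y)=1+\int_1^yf^{-1/\chi}$, and choose a smooth $\xi$ with $1\le\xi/(f^{1/\chi}\Gamma)\le2$. Solve $\di U/\di t=\xi(U)$ with $U=1$ at $t=2$. The solution is global because $\int^\infty\Gamma'/\Gamma=\infty$, and $Y\le\int_1^\infty\Gamma'\Gamma^{-\chi-1}<\infty$. Moreover $t-2\le\log\Gamma(U)$, and $f\ge c$ on $[1,\infty)$. So $U'\ge c\,e^{-t}\Gamma(U)$ is bounded away from zero. Hence $v$ is bounded and $\vol(B_r)\le Cr\le V(r)$ for large $r$.
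\end{proof}

\subsection{Sharpness in the other ranges}

\begin{proof}[Proof of Theorem \ref{teo_other}, second part]
Let $\gamma_k=(2^{kp}/A_k)^{1/(p-1)}$, $k\ge0$.

In case (a), choose $\delta>0$ with $\delta(\omega-\chi)<\mu-\chi-1$, and set $x_k=\max_{j\le k}2^{\delta(k-j)}\gamma_j$. Then $\sum_{j\le k}x_j\le Cx_k$, and
\[
\sum_k2^{k(\chi+1-\mu)}x_k^{\sigma-\chi}\le\sum_jy_j\sum_{k\ge j}2^{(k-j)(\chi+1-\mu+\delta(\omega-\chi))}<\infty.
\]
In case (b), set $x_k=\gamma_k$. The series on the left is then $\sum_ky_k<\infty$. Since $0<-\chi\le1$ and $\mu\le\chi+1$, also $\sum_kx_k<\infty$.

Choose a smooth $U$ on $[1,\infty)$, with $U(1)=1$, such that on $[2^k,2^{k+1}]$ we have $U'\ge2^{-k}x_k$ and $\int U'\le2x_k$. On this interval, in both cases,
\[
U^\omega\le Cx_k^\sigma,\qquad\int(U')^{-\chi}\le C2^{k(\chi+1)}x_k^{-\chi},
\]
where for $\chi<0$ we used Jensen's inequality. So $Y$ is bounded for $f(t)=t^\omega$. The model of Lemma \ref{lem_model} has $\vol(B_{2^{k+1}}\setminus B_{2^k})\le C2^{kp}x_k^{1-p}\le CA_k$.
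\end{proof}

\subsection{Counterexamples for the maximum principles}

\begin{proof}[Proof of Theorem \ref{teo_problems}]
(i) Take a bounded, positive, smooth $U$ on $[1,\infty)$ with $U'>0$, such that for each $n\ge1$ we have $U'\ge1$ on some non-degenerate closed interval $J_n\subset(n,n+1)$. Lemma \ref{lem_model} with $f\equiv1$ gives an area function $v$ and a bounded solution $u$ of $\Delta_\varphi u\ge b\,l(|\nabla u|)$.

Let $\theta_n$ be smooth and non-decreasing, equal to $0$ to the left of $J_n$ and to $1$ to its right. Choose $c_n\ge0$ with $e^{-c_n}\int_{n+1}^{n+2}v\le2^{-n}$. The model with area function $v\exp(-\sum_nc_n\theta_n)$ has finite volume. The new factor is locally constant outside $\bigcup_nJ_n$, so $u$ still solves the inequality on $\{|\nabla u|<1\}$. Thus $\smp$ fails.

(ii) Set $z_1=1$ and define recursively
\[
L_n=1+\int_1^{z_n+2}f,\qquad z_{n+1}=z_n+3+e^{L_n/(p-1)},\qquad K_n=[z_n+2,\,z_{n+1}-1].
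\]
Choose a smooth $\xi\ge1$, equal to $1$ on each $[z_n,z_n+1]$, and so large on $K_n$ that $\int_{K_n}f\xi^{-\chi-1}\le1$. The solution of $U'=\xi(U)$, $U(1)=1$, is global. While $U\in K_n$ we have $Y\le L_n$. So the model of Lemma \ref{lem_model}, with $\mu=0$, satisfies
\[
\int_1^\infty v^{-\frac1{p-1}}\,\di r\ge c\int_1^\infty e^{-\frac{Y}{p-1}}\,\di U\ge c\sum_n|K_n|\,e^{-\frac{L_n}{p-1}}=\infty.
\]
Radial test functions then show that every ball has zero $p$-capacity. Property $\wmp$ follows from Lemma \ref{lem_cap} and \eqref{positive}.
\end{proof}

\end{document}
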